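# A SHORT PROOF OF SIGNED SUPPORT RECOVERY FOR THE SEMIDEFINITE RELAXATION OF SPARSE PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ Gaussian samples from a $p$-dimensional spiked covariance model whose leading eigenvector has $k$ nonzero entries of equal magnitude. Amini and Wainwright proved two results about the semidefinite programming (SDP) relaxation of sparse principal component analysis in this model, both for $k=\mathcal O(\log p)$: (a) it has a rank-one solution once $n$ is of order $k^2\log(p-k)$; and (b) any rank-one solution has the correct signed support once $n$ is of order $k\log(p-k)$. We give a short, elementary proof of their theorem. We bound the penalty below by the square of one linear form, which reduces part (b) to estimating the three entries of a $2\times2$ matrix. The only probabilistic input is a $\chi^2$ tail bound, combined with union bounds. The proof needs no condition on the base covariance other than an upper bound on its eigenvalues. A brief additional argument removes the restriction $k=\mathcal O(\log p)$, as Amini and Wainwright conjectured to be possible.

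## 1. Introduction

Principal component analysis (PCA) estimates the leading eigenvector of a covariance matrix by that of the sample covariance. This estimate is inconsistent when the dimension $p$ is comparable to the sample size $n$, but consistency can be restored if the eigenvector is sparse [5]. A standard way to exploit sparsity is the $\ell_1$-penalized semidefinite program of d'Aspremont et al. [4].

Amini and Wainwright [1] determined when this program identifies the signed support of a $k$-sparse eigenvector. Their main theorem gives a rank-one solution at sample size of order $k^2\log(p-k)$. It also shows that rank-one solutions, whenever they exist, are already correct at order $k\log(p-k)$.

Later work has concentrated on the first of these regimes. Lei and Vu [7] proved support recovery at order $k^2\log p$ for much more general covariances, with a smaller penalty; see also Wang, Berthet and Samworth [14]. Krauthgamer, Nadler and Vilenchik [6] showed, for the constrained form of the SDP, that the rank-one property can fail when $k$ is of order $\sqrt n$ or larger. For the second assertion, which is the harder one, we know of no argument other than the original. That argument uses an $\ell_\infty$ eigenvector perturbation lemma, mixed-norm bounds for a three-term decomposition of the noise, a Gaussian comparison inequality, and a discretization over pairs of $\ell_1$ and $\ell_2$ radii. Nonidentity base covariances are then treated separately.

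This paper proves the whole theorem without those steps. We keep two ideas from [1]: the candidate solution, and the use of a sign matrix that depends on the competing vector. The difference lies in the choice of that matrix. In [1], its off-diagonal block is designed to cancel the noise, so that the candidate becomes an exact eigenvector, and what remains of the block must then be controlled in a mixed norm. We take the entire sign matrix to be of rank one. The candidate is then no longer an eigenvector in general, but the resulting cross term is nonpositive and can be discarded. Moreover, the inequality that makes this term nonpositive also gives the correct signs on the support.

Section 2 states the results. Section 3 contains the complete proof of the theorem of [1]. Section 4, which is not needed for that proof, removes the restriction on $k$, and Section 5 closes with some comments. The three textbook facts that we use are stated in the Appendix.

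### 1.1. Notation

We write $\|x\|_q$ for the $\ell_q$-norm of a vector and $\|A\|$ for the spectral norm of a matrix. For an index set $T$, the corresponding subvector and principal submatrix are $x_T$ and $A_{TT}$. The signed support of $x$ is the vector $\operatorname{sign}(x)$, with $\operatorname{sign}(0)=0$. Logarithms are natural.

## 2. Main results and consequences

Let $1\le k<p$ and $S=\{1,\dots,k\}$. Let $z\in\mathbb R^p$ have entries $\pm1/\sqrt k$ on $S$ and zero elsewhere. For $\beta>0$, the spiked covariance model is

$$
\Sigma=\beta zz^T+\Gamma,\qquad \Gamma=\begin{bmatrix}I_k&0\\0&\Gamma_{p-k}\end{bmatrix},\qquad 0\preceq\Gamma_{p-k}\preceq I. \tag{1}
$$

Given i.i.d. samples $X^1,\dots,X^n\sim N(0,\Sigma)$, put $\widehat\Sigma=\frac1n\sum_iX^i(X^i)^T$. With the penalty $\rho=\beta/(2k)$ used in [1], the SDP relaxation is

$$
\text{maximize}\quad f(Z):=\operatorname{tr}(\widehat\Sigma Z)-\rho\sum_{i,j}|Z_{ij}|\quad\text{subject to}\quad Z\succeq0,\ \operatorname{tr}Z=1. \tag{2}
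$$

If $xx^T$ is a rank-one solution of (2), then $x$ solves

$$
\text{maximize}\quad f(xx^T)=x^T\widehat\Sigma x-\rho\|x\|_1^2\quad\text{subject to}\quad\|x\|_2=1. \tag{3}
$$

We say that $x$, or $xx^T$, has the *correct signed support* if $\operatorname{sign}(x)=\pm\operatorname{sign}(z)$. Throughout, we set

$$
\theta:=2^{15}(1+1/\beta)^2,
$$

with no attempt to optimize the numerical factor.

**THEOREM 1 (SDP guarantees).** *Consider the model* (1) *with $p\ge9$.*

(a) *If $n\ge10\,\theta k^2\log p$, then with probability at least $1-6/p$ the SDP* (2) *has a unique solution, which has rank one and the correct signed support.*

(b) *If $n\ge5\,\theta k(k+\log p)$, then with probability at least $1-4/p$ the problem* (3) *has a unique solution up to sign, and it has the correct signed support. On this event, every rank-one solution of* (2) *has the correct signed support.*

**REMARKS.** Theorem 1 contains Theorem 2 of [1]. Indeed, suppose as in that theorem that $k\le K\log p$ for a constant $K$ and that $p\to\infty$. Eventually $\log p\le2\log(p-k)$. Hence part (a) applies when

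$$
\frac{n}{k^2\log(p-k)}>\theta_{\rm wr}:=20\,\theta,
$$

and part (b) applies when

$$
\frac{n}{k\log(p-k)}>\theta_{\rm crit}:=10(K+1)\,\theta .
$$

In [1] it is also assumed that $\sqrt{\Gamma_{p-k}}$ has bounded $\ell_\infty$-operator norm, and that the spectrum of $\Gamma_{p-k}$ lies in an interval of length $\beta/8$. We need neither assumption.

The next result shows that the restriction on $k$, and the dependence of $\theta_{\rm crit}$ on $K$, can be dropped as well.

**THEOREM 2 (Arbitrary sparsity).** *Let $p\ge9$ and $1\le k<p$. If $n\ge10\,\theta k\log p$, then the conclusions of Theorem* 1(b) *hold with probability at least $1-8/p$.*

**REMARKS.** It follows that both parts of the theorem of [1] hold with $\theta_{\rm wr}=\theta_{\rm crit}=20\,\theta$ whenever $k\le p-\sqrt p$. This range includes the linear sparsity $k=0.1p$ simulated in that paper. Like the original result, Theorems 1(b) and 2 do not assert that a rank-one solution of (2) exists.

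## 3. Proof of Theorem 1

### 3.1. High-level proof outline

Put

$$
\Delta:=\widehat\Sigma-\Sigma,\qquad\alpha:=\rho k=\beta/2,\qquad\delta:=\alpha/16 .
$$

For vectors $x$ with the same signed support as $z$, the penalty $\rho\|x\|_1^2$ equals $\alpha(z^Tx)^2$. This suggests considering, as in [1], the $k\times k$ matrix

$$
B:=\widehat\Sigma_{SS}-\alpha z_Sz_S^T=I_k+\alpha z_Sz_S^T+\Delta_{SS}.
$$

Let $\lambda$ be its largest eigenvalue. Let $u\in\mathbb R^p$ be a corresponding unit eigenvector, padded with zeros and oriented so that $\mu:=z^Tu\ge0$. We will show that $u$ is the solution, using the following conditions on the noise:

- **(N1)** $\|\Delta_{TT}\|\le\delta$ for every set $T$ with $|T|\le2k$.
- **(N2)** $\|\Delta u\|_\infty\le\alpha/(2\sqrt k)$.
- **(N3)** $|\Delta_{ij}|\le\rho$ for all $i,j$.

Section 3.2 shows deterministically that (N1) and (N2) give part (b), and that adding (N3) gives part (a). Section 3.3 derives all three conditions from one tail bound.

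### 3.2. Sufficient conditions for general noise matrices

We need two simple lemmas. The first locates $\lambda$ and $u$.

**LEMMA 3.** *Suppose that $\|\Delta_{SS}\|\le\delta$. Then $\lambda$ is a simple eigenvalue of $B$, and*

$$
\lambda\ge1+15\delta,\qquad\mu>\tfrac12,\qquad\alpha(z^Th)^2\le2\delta\|h\|_2^2\quad\text{for all }h\perp u. \tag{4}
$$

**PROOF.** By Weyl's inequality, $\lambda\ge1+\alpha-\delta=1+15\delta$, and the other eigenvalues are at most $1+\delta$. On the other hand, $\lambda=1+\alpha\mu^2+u^T\Delta u\le1+\alpha\mu^2+\delta$. Thus $\alpha(1-\mu^2)\le2\delta$, and in particular $\mu^2\ge7/8$. For $h\perp u$, we have $(z^Th)^2=((z-\mu u)^Th)^2\le(1-\mu^2)\|h\|_2^2$. $\square$

The second lemma is the standard block decomposition from compressed sensing [3]; see [8] for a similar bound on quadratic forms.

**LEMMA 4.** *Under* (N1), *every $h\in\mathbb R^p$ satisfies $h^T\Delta h\le\delta\,(\|h\|_2+\|h\|_1/\sqrt k)^2$.*

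**PROOF.** Write $h=h^0+h^1+\cdots$, where $h^0$ retains the $k$ entries of largest magnitude, $h^1$ the next $k$, and so on. For $i\ge1$, we have $\|h^i\|_2\le\sqrt k\|h^i\|_\infty\le\|h^{i-1}\|_1/\sqrt k$. Hence $\sum_i\|h^i\|_2\le\|h\|_2+\|h\|_1/\sqrt k$. By (N1), $(h^i)^T\Delta h^j\le\delta\|h^i\|_2\|h^j\|_2$, and we sum over $i$ and $j$. $\square$

The following proposition is the core of the proof.

**PROPOSITION 5.** *Under* (N1) *and* (N2), *we have $\operatorname{sign}(u)=\operatorname{sign}(z)$ and $f(uu^T)=\lambda$. Moreover, every unit vector $x$ satisfies*

$$
f(xx^T)\le\lambda-\delta\,\bigl(1-(u^Tx)^2\bigr). \tag{5}
$$

*In particular, $\pm u$ are the only solutions of* (3).

**PROOF.** Since $\mu>1/2$, condition (N2) gives

$$
|(\Delta u)_j|<\alpha\mu/\sqrt k\qquad\text{for all }j. \tag{6}
$$

For $j\in S$, the eigenvector equation reads $(\lambda-1)u_j=\alpha\mu z_j+(\Delta u)_j$. By (6) and $\lambda>1$, the entry $u_j$ has the sign of $z_j$. Hence $\rho\|u\|_1^2=\alpha(z^Tu)^2$, and so $f(uu^T)=\lambda$.

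Now fix a unit vector $x$. Replacing $x$ by $-x$ if necessary, write

$$
x=cu+h,\qquad c\ge0,\qquad h\perp u .
$$

Note that $h$ and $x$ agree on $S^c$. Define $g\in\mathbb R^p$ by $g_S=z_S$ and $g_j=\operatorname{sign}(x_j)/\sqrt k$ for $j\notin S$, and put

$$
M:=\widehat\Sigma-\alpha gg^T .
$$

Since $\|g\|_\infty\le1/\sqrt k$, we have $\rho\|x\|_1^2\ge\alpha(g^Tx)^2$. Therefore

$$
f(xx^T)\le x^TMx=c^2\,u^TMu+2c\,h^TMu+h^TMh. \tag{7}
$$

We examine the three terms in turn.

*First term.* Since $M_{SS}=B$, we have $(Mu)_S=\lambda u_S$, and so $u^TMu=\lambda$.

*Second term.* Since $\Sigma$ is block diagonal, $(Mu)_j=(\Delta u)_j-\alpha\mu g_j$ for $j\notin S$. Using $h_S^Tu_S=0$ and then (6), we obtain

$$
h^TMu=\sum_{j\notin S}\Bigl(x_j(\Delta u)_j-\frac{\alpha\mu}{\sqrt k}|x_j|\Bigr)\le0 .
$$

*Third term.* Let $b=z^Th$ and $t=\|h_{S^c}\|_1/\sqrt k$, so that $g^Th=b+t$. Since $\|h\|_1/\sqrt k\le\|h\|_2+t$, Lemma 4 gives $h^T\Delta h\le8\delta\|h\|_2^2+2\delta t^2$. We also have $(b+t)^2\ge t^2/2-b^2$ and $\Gamma\preceq I$. Therefore

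$$
\begin{aligned}
h^TMh&=h^T\Gamma h+2\alpha b^2+h^T\Delta h-\alpha(b+t)^2\\
&\le(1+8\delta)\|h\|_2^2+3\alpha b^2+(2\delta-\alpha/2)\,t^2\\
&\le(1+14\delta)\|h\|_2^2\ \le\ (\lambda-\delta)\|h\|_2^2,
\end{aligned}
$$

where the last line uses (4) and $2\delta\le\alpha/2$.

Substituting these three estimates into (7), and using $c^2+\|h\|_2^2=1$, gives (5). $\square$

For the rank guarantee we use the certificate of [1, Appendix G], written as a direct inequality.

**PROPOSITION 6.** *Under* (N1)–(N3), *the matrix $uu^T$ is the unique solution of* (2).

**PROOF.** Let $Z$ be feasible. For $(i,j)\in S\times S$, we have $\rho|Z_{ij}|\ge\alpha z_iz_jZ_{ij}$. For all other pairs, (N3) gives $\rho|Z_{ij}|\ge\Delta_{ij}Z_{ij}$. Hence

$$
f(Z)\le\operatorname{tr}(DZ),\qquad D:=\begin{bmatrix}B&0\\0&\Gamma_{p-k}\end{bmatrix}.
$$

By Lemma 3 and $\Gamma_{p-k}\preceq I$, the largest eigenvalue of $D$ is $\lambda$, and it is simple with eigenvector $u$. Thus $\operatorname{tr}(DZ)<\lambda$ unless $Z=uu^T$. By Proposition 5, $f(uu^T)=\lambda$. $\square$

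### 3.3. Noise in a sample covariance

**LEMMA 7.** *For any fixed index set $T$ and any $q\ge1$,*

$$
\mathbb P\bigl[\|\Delta_{TT}\|>\delta/\sqrt q\,\bigr]\le2\cdot9^{|T|}\exp\Bigl(-\frac n{\theta q}\Bigr). \tag{8}
$$

**PROOF.** For a fixed unit vector $w$, the variable $w^T\Delta w$ is distributed as $(w^T\Sigma w)(\chi^2_n/n-1)$, and $w^T\Sigma w\le1+\beta$. Since $\theta=32(1+\beta)^2/\delta^2$, the $\chi^2$ bound (F1) of the Appendix shows that $|w^T\Delta w|>\delta/(2\sqrt q)$ has probability at most $2e^{-n/(\theta q)}$. Now take a union bound over the net in (F2). $\square$

Each of the three conditions follows from (8) by a union bound. Recall that $p\ge9$.

*Verifying* (N1). Take $q=1$, and let $T$ range over the at most $p^{2k}$ sets of size $\min\{2k,p\}$. If $n\ge5\theta k\log p$, the failure probability is at most $2(9p)^{2k}p^{-5k}\le2/p$.

*Verifying* (N2). Since $u$ is a unit vector supported on $S$, we have $|(\Delta u)_j|\le\|\Delta_{TT}\|$ for $T=S\cup\{j\}$. Take $q=k$, and let $j$ range over $\{1,\dots,p\}$. If $n\ge5\theta k(k+\log p)$, the failure probability is at most $2p\cdot9^{k+1}e^{-5k}p^{-5}\le2/p$.

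*Verifying* (N3). Take $q=k^2$, and let $T$ range over the sets $\{i,j\}$. If $n\ge10\theta k^2\log p$, the failure probability is at most $2(9p)^2p^{-10}\le2/p$.

The hypothesis of part (b) implies the first two of these sample size requirements, and the hypothesis of part (a) implies all three. Propositions 5 and 6 now complete the proof of Theorem 1. $\square$

## 4. Proof of Theorem 2

If $k\le\log p$, then Theorem 1(b) applies. Assume therefore that $k>\log p$, so that $k\ge3$. As before, (N1) fails with probability at most $2/p$. By Proposition 5, it suffices to show that (N2) fails with probability at most $6/p$.

Define the event

$$
\mathcal E:=\bigl\{\|\Delta_{SS}\|\le\delta/\sqrt{\log p}\,\bigr\}.
$$

By (8), $\mathbb P[\mathcal E^c]\le2\cdot9^ke^{-10k}\le2/p$. On $\mathcal E$, Lemma 3 shows that $u$ is uniquely determined by $\Delta_{SS}$.

*Coordinates outside $S$.* We use a conditioning argument familiar from the analysis of the Lasso [12]. Condition on $X^1_S,\dots,X^n_S$. These vectors determine $\mathcal E$ and $u$, and are independent of the remaining coordinates. For $j\notin S$, the variable

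$$
(\Delta u)_j=\frac1n\sum_{i=1}^nX^i_j\,(u^TX^i)
$$

is then centered Gaussian with variance $\Gamma_{jj}\,u^T\widehat\Sigma u/n$. On $\mathcal E$, this variance is at most $(1+\beta+\delta)/n\le2(1+\beta)^2/n$. Hence $|(\Delta u)_j|>\delta/\sqrt k$ has conditional probability at most $2e^{-n/(\theta k)}\le2p^{-10}$. Summed over $j\notin S$, these probabilities total at most $2/p$.

*Coordinates in $S$.* Here we use rotational invariance about the spike, which was applied to sample eigenvectors by Paul [10] and to support recovery in [6]. Let $r:=\Delta_{SS}u_S$ on $\mathcal E$, and $r:=0$ otherwise. Then $\|r\|_2\le\delta/\sqrt{\log p}$.

Let $Q$ be an orthogonal $k\times k$ matrix with $Qz_S=z_S$. Replacing each $X^i_S$ by $QX^i_S$ preserves both the law of the data and the event $\mathcal E$. On $\mathcal E$, it maps $\Delta_{SS}$ to $Q\Delta_{SS}Q^T$ and $u_S$ to $Qu_S$. Thus $r$ and $Qr$ have the same distribution. Averaging over $Q$ shows that $r$ is distributed as

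$$
(z_S^Tr)\,z_S+\|r-(z_S^Tr)z_S\|_2\;\omega,
$$

where $\omega$ is independent of $r$ and uniform on the unit sphere of the $(k-1)$-dimensional space $z_S^\perp\subset\mathbb R^k$.

By (F3) and a union bound, $\|\omega\|_\infty\le2\sqrt{\log p/(k-1)}$ except with probability $2kp^{-2}\le2/p$. Consequently, with probability at least $1-2/p$,

$$
\|r\|_\infty\le\frac{\delta}{\sqrt{\log p}}\left(\frac1{\sqrt k}+2\sqrt{\frac{\log p}{k-1}}\right)\le\frac{4\delta}{\sqrt k}.
$$

Outside these three exceptional events, we have $\|\Delta u\|_\infty\le4\delta/\sqrt k<\alpha/(2\sqrt k)$, which gives (N2). $\square$

## 5. Discussion

The proof shows that the second half of the Amini–Wainwright theorem is a statement about the nonconvex problem (3). It rests on two properties of the noise: small spectral norm on sparse sets, and small entries of the single vector $\Delta u$. The restriction $k=\mathcal O(\log p)$ arises only from bounding those entries by a spectral norm, and Section 4 avoids this loss.

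Section 3 uses Gaussianity only through (F1). Replacing (F1) by Bernstein's inequality gives Theorem 1 for sub-Gaussian samples with covariance (1), with $\theta$ depending also on the sub-Gaussian parameter. Section 4 does rely on independence between the blocks and on rotational invariance. We do not know whether Theorem 2 holds for general sub-Gaussian samples.

## APPENDIX: STANDARD FACTS

**(F1)** [13, Example 2.11]. For $0<\varepsilon<1$, we have $\mathbb P[\,|\chi_n^2/n-1|\ge\varepsilon\,]\le2e^{-n\varepsilon^2/8}$.

**(F2)** [11, Lemmas 5.2 and 5.4]. There is a set $\mathcal N$ of at most $9^m$ unit vectors in $\mathbb R^m$ such that every symmetric $m\times m$ matrix $A$ satisfies $\|A\|\le2\max_{w\in\mathcal N}|w^TAw|$.

**(F3)** [2, Lemma 2.2]; see also [9]. Let $\omega$ be uniform on the unit sphere of a $d$-dimensional subspace, and let $e$ be a fixed vector with $\|e\|_2\le1$. Then $\mathbb P[\,|e^T\omega|>s\,]\le2e^{-ds^2/2}$ for all $s>0$. This fact is used only in Section 4.
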